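\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bpartial}{\boldsymbol{\partial}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\AT}{\mathcal{AT}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\per}{per}

\title{Stable $W$-Eulerian polynomials as derivatives of a monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Visontai and Williams that the
multivariate $q$-Eulerian polynomial of type $B$ is stable for $q\ge0$.
We show that this polynomial is obtained by differentiating the monomial
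$x_1y_1\cdots x_ny_n$ in $n$ fixed directions with nonnegative
coordinates. Stability then comes down to locating the root of a
polynomial of degree one, and the Borcea--Br\"and\'en theorem on
stability preservers is no longer needed.

The argument also covers type $A$, colored permutations, and the affine
Eulerian polynomials of types $A$ and $C$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we revisit the zeros of the polynomials that count
permutations and signed permutations by descents.
Frobenius~\cite{Fro10} observed that these zeros are real for
permutations. Brenti~\cite{Bre94} proved the same for the group $B_n$
of signed permutations, even when each negative entry is given a weight
$q\ge0$. Following Br\"and\'en's work in type $A$, Visontai and Williams
lifted Brenti's result to $2n$ variables by recording the descent tops
$\DT_B(\sigma)$ and the ascent tops $\AT_B(\sigma)$. With $N(\sigma)$
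the number of negative entries of $\sigma$, their main theorem reads as
follows.

\begin{thm}[Section 3.2 of \cite{VW13}]\label{thm:main}
For $q\ge0$, the polynomial
\[
 B_n(\bx,\by;q)=\sum_{\sigma\in B_n}
 q^{N(\sigma)}\,\bx^{\DT_B(\sigma)}\,\by^{\AT_B(\sigma)}
\]
is stable, that is, nonzero whenever all $x_i$ and $y_i$ have positive
imaginary part.
\end{thm}

Their proof shows that $B_{n}(\bx,\by;q)$ is the image of
$B_{n-1}(\bx,\by;q)$ under the operator
\[
 T=qx_n+y_n+(1+q)x_ny_n\sum_{j<n}(\partial_{x_j}+\partial_{y_j}).
\]
It then computes the symbol of $T$, a polynomial in twice as many
variables, and appeals to the theorem of Borcea and
Br\"and\'en~\cite{BB09} on stability preservers. That theorem in turn
rests on a lemma of Lieb and Sokal~\cite{LS81}. The later treatments
known to us take the same route: see \cite[Section 5]{BLV16} for colored
permutations, \cite{Bra15} for type $A$, and \cite{CHY12} for related
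polynomials generated by grammars.

Our observation is that the term $qx_n+y_n$ is also a derivative of
$x_ny_n$. Thus $T$ acts by multiplying by $x_ny_n$ and then taking a
single derivative with \emph{constant} coefficients. All the
multiplications can be done first, and this solves the recurrence:
\begin{equation}\label{eq:intro}
 B_n(\bx,\by;q)=\prod_{k=1}^n\Bigl(\partial_{x_k}+q\,\partial_{y_k}
 +(1+q)\sum_{j<k}(\partial_{x_j}+\partial_{y_j})\Bigr)\;
 x_1y_1\cdots x_ny_n .
\end{equation}
A monomial is stable, and these derivatives create no zeros in the upper
half-plane. The latter fact needs only the sign of $\Im(1/z)$.

Section~\ref{sec:prelim} contains notation and two short lemmas. In
Section~\ref{sec:finite} we apply them to types $A$ and $B$ and to
colored permutations, and in Section~\ref{sec:affine} to the affine
polynomials. The whole proof of Theorem~\ref{thm:main} consists of the
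two lemmas and the proof of Theorem~\ref{thm:B}. We close with a remark
on permanents.

\section{Preliminaries}\label{sec:prelim}

We write $\partial_z$ for $\partial/\partial z$ and
$\bx^S=\prod_{i\in S}x_i$, and we set
\[
 \bpartial_k=\sum_{j=1}^k(\partial_{x_j}+\partial_{y_j}),
 \qquad \bpartial_0=0.
\]
Everything we use is proved below, and references serve only to give
credit. In particular, the stability statements in
Sections~\ref{sec:finite} and~\ref{sec:affine} all appear
in~\cite{VW13}. Our contribution is the proof through
\eqref{eq:intro} and its analogues, which we have not found in the
literature.

\subsection{Descent Tops and Ascent Tops}

A \emph{word} is a nonempty finite sequence of integers in which
adjacent letters differ.

\begin{defn}
Let $a,b$ be adjacent letters of a word $w$, in this order, and let
$m=\max(|a|,|b|)$. If $a>b$, then $m$ is a \emph{descent top} and the
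pair has \emph{label} $x_m$. If $a<b$, then $m$ is an \emph{ascent top}
and the pair has label $y_m$. The \emph{weight} $\wt(w)$ is the product
of the labels.
\end{defn}

For example, $0,2,-4,1,3$ has labels $y_2,x_4,y_4,y_3$. When the labels
are distinct, $\wt(w)=\bx^{\DT(w)}\by^{\AT(w)}$, where $\DT(w)$ and
$\AT(w)$ are the sets of descent tops and ascent tops.

As in~\cite{VW13}, we build words by inserting a letter of largest
absolute value; labels are tracked in the same manner in~\cite{CHY12}.
We record the outcome of \emph{every} insertion, including those at the
ends, as a derivative of one monomial.

\begin{lem}\label{lem:insert}
Suppose that the letters of $w$ have absolute value less than $k$, and
put $u=x_ky_k\wt(w)$.
\begin{enumerate}
\item Inserting $k$ between two adjacent letters, in all possible ways,
gives words of total weight $\bpartial_{k-1}u$. The same holds for $-k$.
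\item Appending $k$ gives a word of weight $\partial_{x_k}u$. Appending
$-k$, or prepending $k$, gives a word of weight $\partial_{y_k}u$.
\end{enumerate}
If $w$ has distinct labels, then so does each new word.
\end{lem}

\begin{proof}
Placed between two letters, $\pm k$ forms one ascent and one descent,
both with top $k$. It therefore replaces the label $z$ of that pair by
$x_k$ and $y_k$, and the weight becomes $u/z$. By the product rule,
these weights sum to $\bpartial_{k-1}u$. In (2) a single label is added,
namely $y_k$ in the first case and $x_k$ in the other two. No insertion
creates a repeated label.
\end{proof}

\subsection{Stable Polynomials}

Let $\mathcal H_+$ and $\mathcal H_-$ be the open upper and lower
half-planes. We call $f\in\mathbb R[z_1,\dots,z_m]$ \emph{stable} if it
has no zero in $\mathcal H_+^m$; unlike~\cite{VW13}, we exclude the zero
polynomial. We call $f$ \emph{multiaffine} if its degree in each
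variable is at most one.

The next lemma is the easiest case of the Gauss--Lucas principle. For
the general statement, see \cite[Section 2.4]{COSW04}.

\begin{lem}\label{lem:deriv}
Let $f$ be multiaffine and stable, and let
$\nabla=\sum_ic_i\partial_{z_i}$ with constants $c_i\ge0$. Suppose that
$z_j$ divides $f$ for some $j$ with $c_j>0$. Then $\nabla f$ is
multiaffine and stable.
\end{lem}

\begin{proof}
Clearly $\nabla f$ is multiaffine. Fix a point of $\mathcal H_+^m$. As a
function of $z_i$ alone, $f$ has degree at most one and no root in
$\mathcal H_+$. So it is either a nonzero constant or $a(z_i-r)$ with
$a\ne0$ and $\Im r\le0$. Accordingly, $\partial_{z_i}f/f$ is either $0$
or $1/(z_i-r)\in\mathcal H_-$. For $i=j$ the second case occurs, with
$r=0$. Hence $\nabla f/f\in\mathcal H_-$, and so $\nabla f\ne0$ at our
point.
\end{proof}

\section{Stable $W$-Eulerian Polynomials}\label{sec:finite}

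\subsection{Type $A$}

Ordinary permutations show the method in its plainest form. For
$n\ge0$, let
\[
 A_n(\bx,\by)=\sum_{\sigma\in\mathrm{Sym}(n+1)}
 \wt(\sigma_1,\dots,\sigma_{n+1}).
\]
Its stability is due to Br\"and\'en (see \cite[Section 3.1]{VW13}, and
also~\cite{BHVW11}).

\begin{thm}\label{thm:A}
We have
$A_n(\bx,\by)=\bpartial_{n+1}\cdots\bpartial_2\,
(x_2y_2\cdots x_{n+1}y_{n+1})$,
and this polynomial is stable.
\end{thm}

\begin{proof}
For $k\ge2$, inserting $k$ in all positions gives
$A_{k-1}=\bpartial_k(x_ky_kA_{k-2})$ by Lemma~\ref{lem:insert}. Since
$A_0=1$ and multiplication by $x_ky_k$ commutes with $\bpartial_j$ for
$j<k$, the formula follows. In it, $\bpartial_k$ is applied to a
multiple of $x_k$, so Lemma~\ref{lem:deriv} applies at every step.
\end{proof}

\subsection{Type $B$}

An element of $B_n$ is a sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ of
integers whose absolute values form a permutation of $1,\dots,n$. The
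sets $\DT_B(\sigma)$ and $\AT_B(\sigma)$ are the descent tops and ascent
tops of the word $0\sigma=(0,\sigma_1,\dots,\sigma_n)$. It costs nothing
to give each negative letter its own parameter, so we let
\[
 B_n(\bx,\by;\bq)=\sum_{\sigma\in B_n}
 \Bigl(\prod_{i:\,\sigma_i<0}q_{|\sigma_i|}\Bigr)\,
 \bx^{\DT_B(\sigma)}\by^{\AT_B(\sigma)}.
\]
Theorem~\ref{thm:main} is the case $q_1=\dots=q_n=q$ of the following.

\begin{thm}\label{thm:B}
Let
$\nabla_k=(\partial_{x_k}+\bpartial_{k-1})
+q_k(\partial_{y_k}+\bpartial_{k-1})$. Then
\begin{equation}\label{eq:B}
 B_n(\bx,\by;\bq)=\nabla_n\cdots\nabla_1\,(x_1y_1\cdots x_ny_n).
\end{equation}
If all $q_k\ge0$, this polynomial is stable.
\end{thm}

\begin{proof}
Each word $0\sigma$ with $\sigma\in B_k$ arises exactly once from a word
$0\tau$ with $\tau\in B_{k-1}$, by placing $k$ or $-k$ between two
letters or at the end. By Lemma~\ref{lem:insert} and induction, its
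labels are distinct, so its weight is
$\bx^{\DT_B(\sigma)}\by^{\AT_B(\sigma)}$. By the same lemma, the two
signs contribute the two summands of $\nabla_k$:
\[
 B_k(\bx,\by;\bq)=\nabla_k\bigl(x_ky_k\,B_{k-1}(\bx,\by;\bq)\bigr),
 \qquad B_0(\bx,\by;\bq)=1.
\]
Multiplication by $x_ky_k$ commutes with $\nabla_1,\dots,\nabla_{k-1}$,
which gives \eqref{eq:B}.

The monomial in \eqref{eq:B} is multiaffine and stable. After
$\nabla_1,\dots,\nabla_{k-1}$ have been applied, the result is still
divisible by $x_k$, and $\partial_{x_k}$ has coefficient $1$ in
$\nabla_k$. So Lemma~\ref{lem:deriv} applies at each of the $n$ steps.
\end{proof}

For example, $\nabla_1(x_1y_1)=y_1+q_1x_1$, and
\[
 \nabla_2\nabla_1(x_1y_1x_2y_2)
 =(y_1+q_1x_1)(y_2+q_2x_2)+(1+q_1)(1+q_2)x_2y_2 .
\]
When $q_k=-1$, the operator $\nabla_k$ is just
$\partial_{x_k}-\partial_{y_k}$, so we can read off another identity.

\begin{cor}[Section 3.2 of \cite{VW13}]
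$B_n(\bx,\by;-1)=\prod_{k=1}^n(y_k-x_k)$.
\end{cor}

Setting all $y_k=1$ leads back to Brenti's theorem. Here
$\operatorname{des}(\sigma)$ is the number of descents of the word
$0\sigma$.

\begin{cor}[\cite{VW13}, \cite{Bre94}]
For $q\ge0$, the polynomial $B_n(\bx,\mathbf 1;q)$ is stable, and
$\sum_{\sigma\in B_n}q^{N(\sigma)}x^{\operatorname{des}(\sigma)}$ has
only real roots.
\end{cor}

\begin{proof}
Given $\bx\in\mathcal H_+^n$, choose $\lambda\in\mathcal H_+$ so close
to $1$ that $\lambda\bx\in\mathcal H_+^n$. By homogeneity,
$\lambda^nB_n(\bx,\mathbf 1;q)=B_n(\lambda\bx,\lambda\mathbf 1;q)\ne0$.
Now set all $x_k=x$. A real polynomial with no root in $\mathcal H_+$
has only real roots.
\end{proof}

\subsection{Colored Permutations}

An $r$-colored permutation is a permutation $\tau_1\cdots\tau_n$ in
which each letter $\tau_i$ has a color $e_i\in\{0,\dots,r-1\}$. In the
order used in~\cite{VW13}, a letter $k$ compares with $0$ and with the
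other letters as the integer $k$ if its color is $0$, and as $-k$
otherwise. Thus its descent tops and ascent tops are those of the
resulting signed permutation $\sigma$. Let $G_n^r(\bx,\by;\bq)$ be the
sum of
$\bigl(\prod_iq_{\tau_i}^{e_i}\bigr)\bx^{\DT_B(\sigma)}\by^{\AT_B(\sigma)}$
over all $r$-colored permutations.

\begin{cor}[Section 3.3 of \cite{VW13}]
If all $q_k\ge0$, then $G_n^r(\bx,\by;\bq)$ is stable.
\end{cor}

\begin{proof}
Summing over the nonzero colors of each letter gives
$G_n^r(\bx,\by;\bq)=B_n(\bx,\by;\mathbf p)$, where
$p_k=q_k+\dots+q_k^{r-1}\ge0$. Apply Theorem~\ref{thm:B}.
\end{proof}

\begin{rem}
We attach $q_k$ to the \emph{letter} $k$, as does the recurrence in
\cite[Section 3.3]{VW13}. The definition printed there attaches it to
the \emph{position} $k$. The two agree when all $q_k$ are equal, but the
positional version is not stable in general. For $n=3$, $r=2$ and
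$\bq=(1,0,0)$ it equals
\[
 y_3\bigl((x_1+y_1)(y_2+x_3)+x_2(2y_2+3x_3)+3y_2x_3\bigr),
\]
which vanishes at $x_1=y_1=19+i$, $x_2=-15+i$, $y_2=1+i$, $x_3=-1+i$.
\end{rem}

\section{Stable $\widetilde W$-Eulerian Polynomials}\label{sec:affine}

The affine descents of Dilks, Petersen, and Stembridge~\cite{DPS09}
amount, in types $A$ and $C$, to closing the word with a copy of its
first letter. For $n\ge1$, the refinements in \cite[Section 4]{VW13} are
\[
 \widetilde A_n(\bx,\by)=\sum_{\sigma\in\mathrm{Sym}(n+1)}
 \wt(\sigma_1,\dots,\sigma_{n+1},\sigma_1),
 \qquad
 \widetilde C_n(\bx,\by)=\sum_{\sigma\in B_n}
 \wt(0,\sigma_1,\dots,\sigma_n,0).
\]

\begin{thm}
The polynomials $\widetilde A_n(\bx,\by)$ and $\widetilde C_n(\bx,\by)$
are stable, and
\begin{align*}
 \widetilde A_n(\bx,\by)&=(n+1)\,x_{n+1}y_{n+1}\,A_{n-1}(\bx,\by),\\
 \widetilde C_n(\bx,\by)&=2^n\,\bpartial_{n-1}\cdots\bpartial_1\,
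 (x_1y_1\cdots x_ny_n).
\end{align*}
\end{thm}

\begin{proof}
For the first formula we repeat the rotation argument of~\cite{VW13}.
The $n+1$ rotations of $\sigma$ have the same labels, and exactly one of
them begins with $n+1$. Its labels are $x_{n+1}$, $y_{n+1}$, and those
of the remaining permutation of $1,\dots,n$. Stability follows from
Theorem~\ref{thm:A}.

For the second, $\widetilde C_1=2x_1y_1$, and Lemma~\ref{lem:insert}(1)
gives $\widetilde C_k=2\bpartial_{k-1}(x_ky_k\widetilde C_{k-1})$ for
$k\ge2$. Doing the multiplications first yields the formula. In it,
$\bpartial_k$ is applied to a multiple of $x_k$, so
Lemma~\ref{lem:deriv} gives stability.
\end{proof}

\section{Concluding Remarks}

Formula \eqref{eq:B} also displays the individual coefficients. Let
$\Lambda$ be the $n\times2n$ matrix whose $k$th row lists the
coefficients of $\nabla_k$, with columns indexed by the variables.
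Differentiating twice in the same variable kills the monomial, so
\[
 B_n(\bx,\by;\bq)=\sum_S\per(\Lambda_S)\prod_{z\notin S}z,
\]
where $S$ runs over the $n$-element sets of variables and $\Lambda_S$
consists of the corresponding columns. Up to replacing each monomial by
its complement, the type $B$ polynomial is therefore an instance of the
permanent construction of Choe, Oxley, Sokal, and Wagner
\cite[Section 10]{COSW04}. This differs from the permanent that gives
the case $q=0$ in~\cite{BHVW11}, whose entries are the variables
themselves.

\end{document}
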